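\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\mathsf T}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\nul}{\operatorname{nul}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Bordered forms and duality]{Bordered forms and duality for \\ the Gordon-Litherland pairing}
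\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boden, Chrisman, and Karimi showed that the spanning surfaces of a link in a thickened surface yield two sets of signature, determinant, and nullity invariants, which are related by a duality theorem. We give a short proof that uses neither checkerboard colorings nor Reidemeister moves. It rests on one Morse function and one lemma about bordered symmetric forms.

The same lemma gives a direct proof of chromatic duality for Goeritz matrices. It also gives a version of the duality theorem with no surjectivity hypothesis, which implies the determinant criterion for minimal genus.
\end{abstract}

\maketitle

\section*{Introduction}

Gordon and Litherland \cite{GL} attached a symmetric bilinear form $\cG_F$ to every spanning surface $F$ of a link in $S^3$, orientable or not, and recovered the link signature from it. Greene \cite{Greene} carried the construction over to $\ZZ_2$-homology spheres, and Boden, Chrisman, and Karimi \cite{BCK} carried it over to thickened surfaces $\Si\times I$.

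The main result of \cite{BCK} describes how the signature, determinant, and nullity obtained from $\cG_F$ depend on $F$. The spanning surfaces of a link fall into two classes, and the invariants are constant on each class \cite[Proposition 1.6, Lemma 2.3, Theorem 2.5]{BCK}. The two classes are dual: if $H_1(F)\to H_1(\Si)$ is onto, then the restriction of $\cG_F$ to its kernel computes the invariants of the class that does not contain $F$ \cite[Theorem 4.1]{BCK}. These statements make up Theorem \ref{thm:main} below, in which the link may be split and $\Si$ may have any genus.

The original argument, on which later papers such as \cite{BK,SQA} rely, passes through link diagrams. Each spanning surface is first converted into a checkerboard surface. The resulting diagrams are connected by the colored Reidemeister theorem of Im, Lee, and Lee \cite{ILL}, and the surfaces are followed through each move by adapting work of Yasuhara \cite{Yasuhara}. Separate matrix arguments then deal with the signature, with the determinant and nullity, and with duality.

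We shorten both halves. On the geometric side, we compare two surfaces in the same class directly, using a Morse function on the region between them. This one step, Proposition \ref{prop:common}, replaces the three diagrammatic steps. On the algebraic side, we observe that attaching a tube to $F$ and attaching a copy of $\Si$ to $F$ both produce a \emph{bordered} form. Invariance and duality are therefore two cases of Lemma \ref{lem:border}, whose proof takes a few lines.

A third case of that lemma is chromatic duality (Theorem \ref{thm:chromatic}). In \cite{BCK} this is deduced from all of the results above, whereas here it comes from reducing one matrix in two ways. We also remove the surjectivity hypothesis (Proposition \ref{prop:general}), and we recover the minimal genus criterion and the four-dimensional interpretation of \cite{BCK}.

The tools are not new. The rule for computing $\cG_F$ from crossings appears in \cite[\S2]{BK} and in the proof of \cite[Theorem 6.10]{BCK}, and formula \eqref{eq:sigma} appears in \cite{Greene,BK}. Lemma \ref{lem:border} is a basis-free version of the matrix reduction used for \cite[Theorem 4.1]{BCK}, and over the reals it is standard in constrained optimization \cite{CC}. The plan of Proposition \ref{prop:common}, bands followed by tubes coming from a cobordism, goes back to \cite[Theorem 11]{GL}. Working in the region between the two surfaces is familiar from the case of Seifert surfaces \cite[Chapter 8]{Lickorish}; see also \cite{FHMQZ} on cobordisms between hypersurfaces. The description of $\cG_F$ by flows on the Tait graph is used in \cite{Greene,BDLW}. What this paper adds is the shorter route that these tools provide when they are organized around bordering.

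The proof of the main theorem occupies Sections \ref{sec:surfaces}--\ref{sec:duality}. Section \ref{sec:surfaces} contains the geometry, Section \ref{sec:pairing} the algebra, and Section \ref{sec:duality} puts them together. Sections \ref{sec:goeritz}, \ref{sec:genus}, and \ref{sec:covers} treat Goeritz matrices, the virtual genus, and branched covers. No result of \cite{BCK} is assumed.

\medskip
\noindent\textit{Notation.}
The surface $\Si$ is closed, connected, and oriented, $I=[0,1]$, and $p\colon\Si\times I\to\Si$ is the projection. Homology has integer coefficients unless stated otherwise. A \emph{form} is a symmetric bilinear form on a finitely generated free abelian group. We write $q\approx q'$ when two forms have the same signature, nullity, and absolute value of the determinant. The form on the zero group has determinant $1$.

\section{Spanning surfaces}\label{sec:surfaces}

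In this section, we sort the spanning surfaces of a link into two classes and relate any two surfaces in the same class.

\subsection{Tubes, bands, and homology classes}
Let $L$ be an oriented link in the interior of $\Si\times I$. A \emph{spanning surface} for $L$ is a compact surface $F$ in the interior of $\Si\times I$ with $\partial F=L$. It need not be orientable, but we take it to be connected (see Remark \ref{rem:S}). It induces a framing on each component of $L$.

If $F_0$ and $F_1$ both span $L$, then $F_0+F_1$ is a cycle mod $2$, with a class in $H_2(\Si\times I;\ZZ_2)=\{0,[\Si]\}$. We call the surfaces \emph{homologous} if this class is $0$, and \emph{opposite} if it is $[\Si]$.

We use three operations on a spanning surface $F$.
\begin{enumerate}
\item[(a)] \emph{Attaching a tube.} Take an embedded $D^2\times I$ that meets $F$ exactly in the interior disks $D^2\times\partial I$, and replace these disks by $\partial D^2\times I$.
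\item[(b)] \emph{Attaching a half-twisted band.} In a small ball around a point of $L$, form the boundary sum of $F$ with a M\"obius band having one half twist, of sign $\ep=\pm1$. An isotopy in the ball returns the boundary to $L$. The framing of that component changes by $2\ep$.
\item[(c)] \emph{Attaching a copy of $\Si$.} Join $F$ by a tube to a level surface $\Si\times\{\delta\}$ lying below it. The result is denoted $F\#\Si$.
\end{enumerate}
The first two operations give surfaces homologous to $F$, while $F\#\Si$ is opposite to $F$.

\subsection{The region between two surfaces}
We need the existence of Heegaard splittings, in the following form \cite[proof of Proposition 2.13]{Juhasz}. Let $Q$ be a compact oriented $3$-dimensional cobordism between surfaces $R_0$ and $R_1$ with boundary, with a given product structure near its side $\partial R_0\times I$. Suppose that every component of $Q$ meets both $R_0$ and $R_1$. Then the product coordinate extends to a Morse function $f\colon Q\to I$ with $f^{-1}(j)=R_j$, whose critical points have index $1$ and lie below level $\frac12$, or have index $2$ and lie above it. (One cancels the local minima and maxima of any Morse function and orders the remaining critical points by index.)

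\begin{proposition}\label{prop:common}
Let $F_0$ and $F_1$ be homologous spanning surfaces for $L$. After half-twisted bands are attached to $F_0$, there is a surface which, up to isotopy, is obtained from each of $F_0$ and $F_1$ by attaching tubes.
\end{proposition}

\begin{proof}
Since $F_0+F_1$ is null-homologous, every generic closed curve, and every generic arc with ends on $\partial(\Si\times I)$, meets it an even number of times.

Consider a thin torus around a component of $L$. A longitude with the framing of $F_0$ can be drawn on it so as to miss $F_0$. Modulo $2$, the number of times it meets $F_1$ is the difference of the two framings, so this difference is even. We may therefore attach half-twisted bands to $F_0$ until all framings agree. Now isotope $F_1$, fixing $L$, so that the two surfaces leave $L$ at a right angle and are transverse elsewhere. Then $F_0\cap F_1=L\sqcup C$, where $C$ is a union of disjoint circles.

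Let $P$ be the closure of the set of points reached from $\partial(\Si\times I)$ by crossing $F_0\cup F_1$ an odd number of times. By the first paragraph, $P$ is well defined and misses $\partial(\Si\times I)$. In a normal disk to $L$, the surfaces appear as two radii, and $P$ is one of the sectors between them. In a normal disk to $C$, they appear as perpendicular diameters, and $P$ is a pair of opposite quadrants. On each sector or quadrant, let $f$ be the angle from $F_0$, rescaled to equal $1$ on $F_1$.

Removing a thin tubular neighborhood of $L\cup C$ from $P$ leaves a cobordism $Q$ from $R_0=F_0\cap Q$ to $R_1=F_1\cap Q$, with product coordinate $f$ near its side. Neither $R_j$ has a closed component, because $F_j$ has none. Hence every component of $Q$ meets the side, and so meets both $R_0$ and $R_1$. Extend $f$ over $Q$ as a Morse function of the kind described above.

For a regular value $t$, put $F_t=f^{-1}(t)\cup L\cup C$. This is an embedded surface with boundary $L$, since in each normal disk to $C$ it is a diameter. Between critical values $F_t$ moves by an isotopy. As $t$ rises from $0$ to $\frac12$, each critical point attaches a tube, and the same happens as $t$ falls from $1$ to $\frac12$. Thus $F_{1/2}$ is the required surface.
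\end{proof}

\section{The Gordon-Litherland pairing}\label{sec:pairing}

In this section, we recall the pairing, introduce bordered forms, and determine the effect of tubes and bands.

\subsection{Counting crossings}
Curves are closed and oriented, and they may have several components. For disjoint curves $x,y$ in $\Si\times I$, the linking number $\lk(x,y)$ is the intersection number of $x$ with a $2$-chain whose boundary is $y$ modulo $\Si\times\{1\}$. It is the sum of the signs of the crossings at which $x$ passes over $y$. The sign of a crossing is the local intersection number in $\Si$ of the upper strand with the lower one, so $\lk(x,y)-\lk(y,x)=p_*x\cdot p_*y$.

For a curve $a$ on $F$, let $\tau a$ be the double cover of $a$ obtained by pushing it off $F$ in both normal directions. The Gordon-Litherland pairing on $H_1(F)$ is
\begin{equation}\label{eq:def}
\cG_F(a,b)=\lk(\tau a,b)-p_*a\cdot p_*b=\tfrac12\bigl(\lk(\tau a,b)+\lk(b,\tau a)\bigr).
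\end{equation}
The first expression is the definition in \cite{BCK}, and the second follows from $p_*\tau a=2p_*a$.

Let $a$ and $b$ be transverse curves on $F$. After a small ambient isotopy, which changes no linking number, $p(a)$ and $p(b)$ meet in finitely many transverse double points. Each of these is either a crossing or the image of a point of $a\cap b$.

\begin{lemma}\label{lem:cross}
$\cG_F(a,b)$ is the sum of the signs of all crossings between $a$ and $b$. In particular, $\cG_F$ is symmetric.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, $2\cG_F(a,b)$ is the sum of the signs of all crossings between $\tau a$ and $b$. A crossing between $a$ and $b$ gives two of these, both with its sign. At a point of $a\cap b$, the surface $F$ is locally a graph over $\Si$. One strand of $\tau a$ passes over $b$ there and a parallel strand passes under it, so the two signs cancel.
\end{proof}

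\subsection{Bordered forms}
The following construction is the only algebra we need.

\begin{definition}
Let $q$ be a form on $H$, and let $\pi\colon H\to V$ be a homomorphism to a finitely generated free abelian group with dual $V^*$. The \emph{bordered form} $q^\pi$ on $H\oplus V^*$ is
$$q^\pi\bigl((a,u),(b,v)\bigr)=q(a,b)+u(\pi b)+v(\pi a).$$
\end{definition}

\begin{lemma}\label{lem:border}
If $\pi$ is onto, with kernel $K$, then $q^\pi$ is isomorphic to the orthogonal sum of $q|_K$ and a unimodular form of signature zero. In particular, $q^\pi\approx q|_K$.
\end{lemma}

\begin{proof}
Write $H=K\oplus S$, so that $\pi$ maps $S$ isomorphically to $V$. In dual bases, the form on $S\oplus V^*$ has block matrix $\left[\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right]$. It is unimodular, and it has signature zero because it vanishes on a subgroup of half rank. For $k\in K$, define $u_k\in V^*$ by $u_k(\pi s)=-q(k,s)$ for $s\in S$. The elements $(k,u_k)$ form an orthogonal complement to $S\oplus V^*$, and $(k,u_k)$ pairs with $(k',u_{k'})$ to give $q(k,k')$.
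\end{proof}

\subsection{Link invariants}
Let $L'$ be the parallel of $L$ given by the framing of $F$, and put $e(F,L)=-\lk(L,L')$. The invariants of \cite{BCK} are
$$\sigma(L,F)=\sig\cG_F+\tfrac12e(F,L),\qquad \det(L,F)=|\det\cG_F|,\qquad n(L,F)=\nul\cG_F.$$
We may draw $L'$ on $F$. Since $p_*L\cdot p_*L'=0$, Lemma \ref{lem:cross} gives $\cG_F([L],[L])=2\lk(L,L')$, and hence
\begin{equation}\label{eq:sigma}
\sigma(L,F)=\sig\cG_F-\tfrac14\cG_F([L],[L]).
\end{equation}

\begin{lemma}\label{lem:moves}
Attaching a tube or a half-twisted band does not change $\sigma$, $\det$, or $n$.
\end{lemma}

\begin{proof}
Let $F^+$ be the new surface. In the case of a tube, $H_1(F^+)=H_1(F)\oplus\ZZ l\oplus\ZZ m$. Here $H_1(F)$ is carried by a spine of $F$ that avoids the tube, $l$ runs once along the tube, and $m$ is its meridian. The inner component of $\tau m$ bounds a disk missing $F^+$, and the outer one bounds a disk meeting $F^+$ only in $m$. So by \eqref{eq:def}, $\cG_{F^+}(m,b)$ counts with sign the passages of $b$ along the tube. Thus $\cG_{F^+}(m,m)=0$, and $\pi=\cG_{F^+}(m,\,\cdot\,)$ maps $H=H_1(F)\oplus\ZZ l$ onto $\ZZ$ with kernel $H_1(F)$. Lemma \ref{lem:border} gives $\cG_{F^+}=(\cG_{F^+}|_H)^\pi\approx\cG_F$. The framing of $L$ has not changed, so this case is done.

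In the case of a band, $H_1(F^+)=H_1(F)\oplus\ZZ c$, where $c$ is the core of the M\"obius band. The summands are orthogonal, since $c$ lies in a ball missing a spine of $F$, and $\cG_{F^+}(c,c)=\ep$ by Lemma \ref{lem:cross}. So $\det$ and $n$ are unchanged. The class $[L]$ becomes $[L]\pm2c$. Hence $\sig\cG_F$ and $\frac14\cG_F([L],[L])$ both change by $\ep$, and \eqref{eq:sigma} is unchanged.
\end{proof}

\section{Duality}\label{sec:duality}

In this section, we prove the main theorem. Write $\cK_F$ for the kernel of $p_*\colon H_1(F)\to H_1(\Si)$.

\begin{theorem}[Boden, Chrisman, and Karimi]\label{thm:main}
Let $F$ and $F'$ be spanning surfaces for an oriented link $L\subset\Si\times I$.
\begin{enumerate}
\item[(i)] If $F$ and $F'$ are homologous, then they have the same invariants $\sigma$, $\det$, and $n$.
\item[(ii)] Suppose that $p_*\colon H_1(F)\to H_1(\Si)$ is onto. Then $\cG_{F\#\Si}\approx\cG_F|_{\cK_F}$, and for every $F'$ opposite to $F$,
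\begin{align*}
\sigma(L,F')&=\sig(\cG_F|_{\cK_F})+\tfrac12e(F,L),\\
\det(L,F')&=|\det(\cG_F|_{\cK_F})|,\\
n(L,F')&=\nul(\cG_F|_{\cK_F}).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:common} and Lemma \ref{lem:moves}.

For (ii), we have $H_1(F\#\Si)=H_1(F)\oplus H_1(\Si)$, with both summands carried by curves that avoid the connecting tube. Apply Lemma \ref{lem:cross}. Two curves on $\Si\times\{\delta\}$ have no crossings, so they pair to zero. A curve $a$ on $F$ lies above a curve $u$ on $\Si\times\{\delta\}$, so they pair to $p_*a\cdot u$. Identifying $H_1(\Si)$ with its dual by the intersection form, we obtain
\begin{equation}\label{eq:border}
\cG_{F\#\Si}=(\cG_F)^{p_*}.
\end{equation}
Lemma \ref{lem:border} now gives $\cG_{F\#\Si}\approx\cG_F|_{\cK_F}$. The three formulas follow from (i), because $F'$ is homologous to $F\#\Si$ and $e(F\#\Si,L)=e(F,L)$.
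\end{proof}

\begin{remark}\label{rem:S}
The results of \cite{BCK} are phrased in terms of \emph{$S^*$-equivalence}, the relation generated by ambient isotopy and operations (a) and (b). Isotopy preserves the invariants, and (a) and (b) preserve the homology class, so (i) implies $S^*$-invariance. Proposition \ref{prop:common} shows that there are at most two $S^*$-equivalence classes.

One may also allow a spanning surface $F$ with $k>1$ components, none of them closed. It is made connected by $k-1$ tubes. Each adds only its meridian to $H_1$, and this class pairs to zero with everything, by the count in Lemma \ref{lem:moves}. So (i) also holds for $\sigma(L,F)$ and for the nullity $\nul\cG_F+k-1$ used in \cite{BCK}.
\end{remark}

\section{Goeritz matrices and duality}\label{sec:goeritz}

In this section, we prove chromatic duality without using Proposition \ref{prop:common} or Theorem \ref{thm:main}.

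\subsection{Checkerboard surfaces}
Let $D\subset\Si$ be a diagram of $L$ with a checkerboard coloring $\xi$, and let $\xi^*$ be the other coloring. The surface $F_\xi$ consists of the black regions, joined by a half-twisted band at each crossing $c$. Two strands that run through this band in the same direction cross once, and the sign of their crossing is the \emph{incidence number} $\eta(c)$. The crossing has \emph{type II} if the two strands of $L$ run along the band in the same direction, and \emph{type I} otherwise. Let $\mu_\xi$ be the sum of $\eta(c)$ over the crossings of type II. Exchanging the colors negates $\eta$ and exchanges the types, so
\begin{equation}\label{eq:mu}
\mu_\xi-\mu_{\xi^*}=\sum_c\eta(c).
\end{equation}

Form the matrix indexed by the white regions of $\xi$ whose rows sum to zero and whose $(i,j)$ entry, for $i\ne j$, is $-\sum\eta(c)$, summed over the crossings between regions $i$ and $j$. Deleting the row and column of one region gives the \emph{Goeritz matrix} $G_\xi$. The invariants of Im, Lee, and Lee \cite{ILL}, normalized as in \cite{BCK}, are $\sig G_\xi-\mu_\xi$, $|\det G_\xi|$, and $\nul G_\xi$.

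\subsection{Chromatic duality}
The invariants of $F_\xi$ are those of the Goeritz matrix for the other coloring.

\begin{theorem}\label{thm:chromatic}
If all regions of $D$ are disks, then
$$\sigma(L,F_\xi)=\sig G_{\xi^*}-\mu_{\xi^*},\qquad \det(L,F_\xi)=|\det G_{\xi^*}|,\qquad n(L,F_\xi)=\nul G_{\xi^*}.$$
\end{theorem}

\begin{proof}
The surface $F_\xi$ retracts onto its Tait graph, which is connected and has a vertex for each black region and an edge for each crossing. Orient the edges, and let $A$ be the signed vertex-edge incidence matrix with one row deleted. Then $A$ is onto, and $\ker A=H_1(F_\xi)$. Let $\Delta$ be the diagonal matrix with entries $\eta(c)$. Curves on $F_\xi$ cross only in the bands, so Lemma \ref{lem:cross} gives $\cG_{F_\xi}=\Delta|_{\ker A}$. Therefore
$$\cG_{F_\xi}\;\approx\;\begin{bmatrix}\Delta&A^\tr\\A&0\end{bmatrix}\;\cong\;\Delta\oplus(-A\Delta A^\tr)\;=\;\Delta\oplus G_{\xi^*}.$$
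The first step is Lemma \ref{lem:border}. The second is the substitution $(a,u)\mapsto(a-\Delta A^\tr u,u)$, using $\Delta^2=1$. The third is the definition of $G_{\xi^*}$, since the white regions of $\xi^*$ are the vertices of the graph and its incidence numbers are $-\eta(c)$.

As $\Delta$ is unimodular, the formulas for $\det$ and $n$ follow. The coefficient of an edge in $[L]$ is $\pm2$ for type II and $0$ for type I, so $\frac14\cG_{F_\xi}([L],[L])=\mu_\xi$. By \eqref{eq:sigma} and \eqref{eq:mu},
\[\sigma(L,F_\xi)=\sig\Delta+\sig G_{\xi^*}-\mu_\xi=\sig G_{\xi^*}-\mu_{\xi^*}.\qedhere\]
\end{proof}

The surfaces $F_\xi$ and $F_{\xi^*}$ are opposite, since a vertical arc through a region meets their union once. By Theorem \ref{thm:main}(i), one may thus replace $F_\xi$ by $F_{\xi^*}\#\Si$ in the statement, which gives \cite[Theorem 5.4]{BCK}.

\begin{example}
Consider the three-crossing knot in the thickened torus from \cite[Examples 2.6 and 5.2]{BCK}. One of its Tait graphs consists of two parallel edges and a loop, all with $\eta=-1$. Here $A=[\,1\;\;1\;\;0\,]$ and $G_{\xi^*}=[2]$. The proof above shows that $\cG_{F_\xi}$ has signature $-3+1=-2$ and that $\det(L,F_\xi)=2$, as found there.
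\hfill$\Diamond$
\end{example}

\section{Detecting the virtual genus}\label{sec:genus}

In this section, we drop the surjectivity hypothesis from Theorem \ref{thm:main} and deduce \cite[Theorem 3.1]{BCK}.

\begin{proposition}\label{prop:general}
Let $F$ and $F'$ be opposite spanning surfaces for $L$, and let $r$ be the rank of $H_1(\Si)/p_*H_1(F)$. Then
$$\sigma(L,F')=\sig(\cG_F|_{\cK_F})+\tfrac12e(F,L)\quad\text{and}\quad n(L,F')=\nul(\cG_F|_{\cK_F})+r.$$
If $p_*H_1(F)$ has finite index $d$, then $\det(L,F')=d^2\,|\det(\cG_F|_{\cK_F})|$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}(i), we may take $F'=F\#\Si$. Factor $p_*$ as a surjection $\pi$ followed by an inclusion $j$. Equation \eqref{eq:border} did not use surjectivity, and it shows that $\cG_{F'}$ is the pullback of $(\cG_F)^\pi\approx\cG_F|_{\cK_F}$ under $1\oplus j^*$. This map is onto over $\QQ$, with kernel of rank $r$, and its determinant is $\pm d$ when $r=0$.
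\end{proof}

A link is \emph{non-split} if all of its diagrams are connected. It has \emph{minimal genus} if it cannot be isotoped off $\gamma\times I$ for any essential simple closed curve $\gamma\subset\Si$.

\begin{corollary}
If a non-split link $L$ has a spanning surface and does not have minimal genus, then one of its two determinants vanishes.
\end{corollary}

\begin{proof}
Take a diagram $D$ that misses an essential curve $\gamma$. If $\gamma$ separates, then $D$ lies on one side of it, and we replace $\gamma$ by a nonseparating curve on the other side. Since $D$ is null-homologous mod $2$, it has a coloring $\xi$ in which $\gamma$ lies in a white region. The surface $F_\xi$ is connected because $D$ is, and every class in $p_*H_1(F_\xi)$ has intersection number zero with $\gamma$. Hence $r\ge1$, and $\det(L,F_\xi\#\Si)=0$.
\end{proof}

\section{Branched covers and intersection forms}\label{sec:covers}

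In this section, we derive \cite[Theorem 6.6]{BCK}. The method is that of \cite[Theorem 3]{GL} and \cite{BCK}, and the second expression in \eqref{eq:def} reduces the final computation to one line.

Let $W$ be a compact oriented $3$-manifold with $\partial W=\Si$, and orient $X=W\times I$ so that $\Si\times I$ has the boundary orientation. Let $N\subset\Si\times I$ be the normal interval bundle of $F$, and let $\iota$ be the reflection in its fibers. The double cover $M$ of $X$, branched along a pushed-in copy of $F$, consists of two copies $X_i=W_i\times I$ of $X$ glued along $N$ by $\iota$. Put
$$Y=(W_1\times\{0\})\cup(W_2\times\{1\}),\qquad Z=(W_1\times\{1\})\cup(W_2\times\{0\}).$$
This is the mirror double cover of \cite{BCK}, where the coordinate on $I$ is reversed in the second copy and $\iota$ is left implicit. Intersection of relative cycles gives a pairing $\cQ_F\colon H_2(M,Y)\times H_2(M,Z)\to\ZZ$. The pairs $(X,W\times\{j\})$ are acyclic, so the Mayer-Vietoris boundary maps $\varphi_0$ on $H_2(M,Y)$ and $\varphi_1$ on $H_2(M,Z)$ are isomorphisms onto $H_1(N)=H_1(F)$.

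\begin{theorem}
For all $a,b\in H_1(F)$, one has $\cQ_F(\varphi_0^{-1}a,\varphi_1^{-1}b)=\cG_F(a,b)$.
\end{theorem}

\begin{proof}
For a curve $x$ in $\Si\times I$, let $A_j(x)\subset X$ be the surface traced by pushing $x$ into a collar of $\partial W$ and then moving it vertically to $W\times\{j\}$. Orient it to have boundary $x$ modulo $W\times\{j\}$. Let $x$ and $y$ be disjoint, and push $x$ deeper than $y$. Then $A_0(x)$ meets $A_1(y)$ once for each crossing of $x$ over $y$, and $A_1(x)$ meets $A_0(y)$ once for each crossing of $y$ over $x$. Each intersection has the sign of its crossing.

Place $\tau a$ symmetrically in the interior of $N$, so that $\iota$ preserves both $\tau a$ and $b$. Then $\varphi_0^{-1}(2a)$ is represented by $A_0(\tau a)-A_1(\tau a)$, and $\varphi_1^{-1}(b)$ by $A_1(b)-A_0(b)$, where the first term of each lies in $X_1$ and the second in $X_2$. Hence
\[2\cQ_F(\varphi_0^{-1}a,\varphi_1^{-1}b)=\lk(\tau a,b)+\lk(b,\tau a)=2\cG_F(a,b).\qedhere\]
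\end{proof}

\subsection*{Concluding remarks}
Every summand discarded in the proofs of Theorems \ref{thm:main} and \ref{thm:chromatic} is unimodular. The forms compared in those theorems therefore have isomorphic cokernels, which refines the equalities of determinants and nullities. When $\Si=S^2$, we have $\cK_F=H_1(F)$, and the two parts of Theorem \ref{thm:main} together recover the classical fact that the invariants do not depend on the spanning surface.

\end{document}
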